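# De Sitter representations in higher-derivative gravity: a necessary and sufficient condition for unitarity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the representation of the de Sitter (dS) group carried by the linearized solutions of any local metric theory of gravity, of any finite derivative order, in any dimension $D\ge4$. No gauge condition or transverse-traceless ansatz is imposed. We find a necessary and sufficient condition for this representation to be a sum of unitary irreducible representations (UIRs), and show that the representation determines the linearized field equation up to a constant factor. When a spin-2 mass takes the partially massless value and Weyl invariance is absent, the spin-2 and scalar modes combine into indecomposable modules. We obtain their composition factors and irreducible submodules for every order of degeneracy. The partially massless UIR is then neither a submodule nor a quotient. Consequently, among the quadratic models proposed as carriers of $\Pi^\pm_{2,2}$ and $\Pi^\pm_{2,1}$, only conformal gravity gives a unitary representation. Finally, a positive dS-invariant two-point function exists exactly when the unitarity condition holds.

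## 1 Introduction

Higher-curvature terms appear in effective theories of gravity and in models of inflation and late-time acceleration. In the cosmological applications the background is close to dS space. It is therefore natural to ask, following Wigner, whether the linear excitations of a given model belong to UIRs of the dS group.

Dehghani [1] proposed this as a test of modified gravity and applied it to the four-dimensional Lagrangian

$$a_0(R-2\Lambda)+aR^2+bR_{ab}R^{ab},\qquad \Lambda=3H^2. \tag{1.1}$$

He wrote the equation for transverse-traceless (TT) perturbations in terms of a Casimir operator. He concluded that the model carries the UIRs $\Pi^\pm_{2,2}$ and $\Pi^\pm_{2,1}$, and has an acceptable invariant two-point function, when

$$a_0+24aH^2+8bH^2=0,\qquad b\ne0. \tag{1.2}$$

The masses in such theories are well understood. They are known for quadratic and $f(\mathrm{Riemann})$ gravity [2, 3], and the linearized equations with covariant derivatives of the curvature have been obtained in [4, 5]. Nutma [6] factorized the equations of theories without a scalar mode by means of a Schouten operator. He also discussed their logarithmic modes, their alternating energies and their Weyl-invariant points. Conformal gravity is known to contain a graviton and a partially massless (PM) field [7].

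Condition (1.2) puts the massive spin-2 field at the PM mass, where the usual separation into spin 2 and spin 0 breaks down. A limit of quadratic gravity towards this mass is studied in [8]. Mixing between a PM field and a scalar has been found in the self-accelerating DGP model [9] and in PM higher-spin theory [10]. The recent review [11] lists the single-field representations, and notes that higher-derivative equations may produce others.

The aim of this paper is to settle the test of [1] for all local metric theories, including the degenerate ones. The results which, to our knowledge, are new are:

- the structure of the representation at the PM mass, for every order of degeneracy (Theorem 3);
- a necessary and sufficient condition for unitarity of the full solution space (Theorem 4);
- the reconstruction of the field equation from the representation (Theorem 5);
- the equivalence of unitarity with the existence of a positive invariant two-point function (Theorem 6).

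Theorems 1 and 2 are preparatory, and away from the PM mass they reorganize results of [2–6].

Section 2 gives a normal form for the field equation and the group theory that we need. Section 3 analyses the solutions and applies the results to (1.1). Section 4 treats the two-point function, and Section 5 concludes. Supporting calculations are in the appendices.

## 2 The field equation

We work on global dS space of dimension $D\ge4$, with $H=1$ and metric $g=-dt^2+\cosh^2t\,d\Omega^2_{D-1}$. Consider a generally covariant Lagrangian, built from the metric and finitely many of its derivatives, that has this space as a solution. Its linearized equation is $\mathcal Eh=0$. We use only three properties of the differential operator $\mathcal E$: it is dS invariant, it annihilates the diffeomorphism modes $\nabla_{(a}\xi_{b)}$, and $\nabla^a(\mathcal Eh)_{ab}=0$.

### 2.1 Linearized equation of a general theory

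Let $\mathcal G$ be the linearization of $R_{ab}-\frac12Rg_{ab}+\Lambda g_{ab}$. For symmetric tensors $f$ and scalars $\phi$, define

$$\tau f=f-g\operatorname{tr}f,\qquad M=-2\tau^{-1}\mathcal G,\qquad (P\phi)_{ab}=\nabla_a\nabla_b\phi+g_{ab}\phi,\qquad L=\Box+D. \tag{2.1}$$

Up to a factor, $M$ is the Schouten operator of [6]. The Fierz–Pauli equation with squared mass $s$ is $Mf=sf$, and the PM value of $s$ is $\mu=D-2$. The tensor $Mh$ is gauge invariant. By the Bianchi identity it lies in

$$C=\{f:\nabla^a(\tau f)_{ab}=0\}. \tag{2.2}$$

The traceless elements of $C$ are the TT tensors. We also put

$$N=M-\mu,\qquad B=\mu^{-1}P\operatorname{tr}M,\qquad \Delta f=(\Box-2)f+2g\operatorname{tr}f,\qquad \zeta=\Delta-\mu. \tag{2.3}$$

These operators satisfy (Appendix A)

$$M(\phi g)=MP\phi=\mu P\phi,\qquad \operatorname{tr}P=L,\qquad BP=PL,\qquad NB=BN=0, \tag{2.4}$$

and, on $C$,

$$\operatorname{tr}N=0,\qquad B=P\operatorname{tr},\qquad \zeta=N+B. \tag{2.5}$$

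Pairs of operators with $NB=BN=0$ also underlie the work of Gelfand and Ponomarev on indecomposable representations of the Lorentz group [12].

**Theorem 1.** *There are unique real polynomials $F$ and $G$ such that*

$$\mathcal E=-\tfrac12\tau\mathcal A,\qquad \mathcal A=F(M)+G(B)-G(0),\qquad F(0)=0,\qquad F(\mu)=G(0). \tag{2.6}$$

Existence is proved in Appendix B. Uniqueness follows from

$$\mathcal Ah=F(\Box-2)h\quad(h\ \text{TT}),\qquad \mathcal A(\phi g)=P\,G(L)\phi. \tag{2.7}$$

We assume $F\not\equiv0$, since otherwise TT perturbations obey no equation. By (2.7), the linear theory is invariant under the Weyl transformations $\delta h=\phi g$ exactly when $G\equiv0$.

Let $\mathcal S$ be the space of solutions modulo diffeomorphisms. When $G\equiv0$ we also divide by Weyl transformations.

### 2.2 The dS group and its Casimir operator

All fields are taken to be smooth, complex, finite sums of harmonics on $S^{D-1}$. The algebra $so(1,D)$ acts on them by Lie derivatives. We call a module *unitary* if it has a positive definite Hermitian form for which the generators are anti-Hermitian. This is the test of [1], applied to all solutions. The sign of the norm supplied by the action is a separate question, treated in Section 4.

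The $SO(D)$ types that occur are:

- $[j]$ with $j\ge0$, built from scalar harmonics;
- $[j,1]$ with $j\ge1$, built from transverse vector harmonics;
- $[j,2]$ with $j\ge2$, built from TT harmonics.

We write $U[\kappa]$ for the multiplicity space of the type $\kappa$ in a module $U$. For $D=4$ the last two families come with two signs, and statements about them apply to each sign.

Let $X_i$ be the boosts and $\Omega\ge0$ the Casimir operator of $SO(D)$. The dS Casimir operator is $Q=-\sum X_i^2-\Omega$, called $Q^{(1)}$ in [1]. On tensor fields it is minus the Lichnerowicz Laplacian, so $\Delta=Q+2(D-1)$. We use this formula to define $\Delta$ and $\zeta$ on every module. On scalars, $\zeta=L$.

A solution of $P\phi=0$ is fixed by its value and gradient at one point. Hence $\ker P$ is the $(D+1)$-dimensional module $V$ spanned by the ambient coordinates. Its types are $[0]$ and $[1]$.

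We use the following results on free fields [13, 14, 15], reviewed in [11].

**(R1)** For $m^2>0$, the solutions of $(\Box-m^2)\phi=0$ form two copies of a UIR. The composition factors of $\ker L$ are $V$ twice and a UIR $\Pi_0$ twice. The latter contains each type $[j]$, $j\ge2$, once.

**(R2)** For $s>\mu$, the TT solutions of $\Delta f=sf$ form two copies of a UIR.

**(R3)** The space $\ker M$ modulo diffeomorphisms is two copies of the graviton UIR $\Pi_2$, with types $[j,2]$. The space $\ker N/\operatorname{im}P$ is two copies of the PM UIR $\Pi_1$, with types $[j,1]$ and $[j,2]$. Here $j\ge2$, and each type occurs once in the UIR.

In each case where the solution space is two copies of a UIR, the Bunch–Davies positive-frequency modes form one copy and have positive norm. For $D=4$, $\Pi_1$ and $\Pi_2$ split into two helicities. In Dixmier's notation [16], $\Pi_q=\Pi^+_{2,q}\oplus\Pi^-_{2,q}$ for $q=1,2$, and $\Pi_0=\Pi_{2,0}$.

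A boost maps the type $[2]$ into the types $[1]$, $[3]$ and $[2,1]$. With $\pi_\kappa$ the projection on the type $\kappa$, define operators on $U[2]$ by

$$a_\kappa=-\sum_iX_i\pi_\kappa X_i .$$

For $D=4$, $a_{[2,1]}$ includes both signs. These operators commute with all module maps, and they are nonnegative in a unitary module. In every module they obey the sum rule (Appendix C)

$$\zeta=\frac{D+2}{2}\,a_{[1]}+\frac32\,a_{[2,1]}\qquad\text{on }U[2]. \tag{2.8}$$

We also need the following count of modes (Appendix D).

**Lemma 1.**

*(a) The TT tensors of any one type with $j\ge2$ are parametrized by one arbitrary function of $t$, on which $\Delta$ acts as a regular second-order differential operator. The same holds for scalars of any type. On these spaces $\Delta-z$ is therefore onto, and $\ker(\Delta-z)^n$ has multiplicity $2n$.*

*(b) For $z\ne0$, the types $[0]$ and $[1]$ have multiplicity two in $C\cap\ker(\Delta-z)$.*

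*(c) The TT tensors of type $[0]$ have multiplicity one and lie in $P\ker L$.*

## 3 Solutions of the field equation

### 3.1 Decomposition of the solution space

Since $NB=0$, the joint eigenvalues $(s,y)$ of $(M,B)$ lie on the two lines $y=0$ and $s=\mu$. On these lines $\mathcal A$ reduces to $F(s)$ and $G(y)$ respectively. We call the theory *resonant* if $\mathcal A$ vanishes where the lines cross, that is, if $F(\mu)=G(0)=0$. In that case write

$$F(\mu+z)=F_kz^k+\dots,\qquad G(z)=G_lz^l+\dots,\qquad \lambda=G_l/F_k,$$

where the terms shown are the lowest nonzero ones. The numbers $l$ and $\lambda$ are defined when $G\not\equiv0$.

**Theorem 2.** *The module $\mathcal S$ is the direct sum of the following components.*

1. *For the root $s=0$ of $F$, of order $n$: the solutions of $M^nh=0$ modulo diffeomorphisms.*
2. *For each root $s\ne0,\mu$ of $F$, of order $n$: the TT solutions of $(\Delta-s)^nf=0$.*
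3. *If $G\not\equiv0$, for each root $y\ne0$ of $G$, of order $n$: the solutions of $(L-y)^n\phi=0$. The squared mass is $y-D$.*
4. *If the theory is resonant and $G\not\equiv0$: the module*

$$\mathcal R=\{f\in C:(N^k+\lambda B^l)f=0\}. \tag{3.1}$$

5. *If $G\equiv0$: the module $(C\cap\ker N^k)/\operatorname{im}P$.*

*Proof.* Let $G\not\equiv0$. The algebra $\mathbb C[M,B]/(NB,\mathcal A)$ is finite dimensional. It acts on $\mathcal S$ and on $C\cap\ker\mathcal A$, so both spaces split into joint generalized eigenspaces. Where $s\ne0$ the operator $M$ is invertible on both, and $h\mapsto Mh$ identifies the corresponding eigenspaces.

At $s=0$, a power of $M$ annihilates $h$. Since $BM=\mu B$, this gives $Bh=0$. The equation becomes $F(M)h=0$, which is then equivalent to $M^nh=0$. Conversely, $M^nh=0$ implies $Bh=0$ and $\mathcal Ah=0$.

At $s\ne0,\mu$ the operator $N$ is invertible. By (2.5), $f$ is TT and $M=\Delta$, which gives item 2.

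At $y\ne0$ the operator $B=P\operatorname{tr}$ is invertible. The trace is then an isomorphism onto the space in item 3, with inverse $PL^{-1}$.

At the crossing, $N$ and $B$ are nilpotent. Write $F(\mu+z)=F_kz^ku(z)$ and $G(z)=G_lz^lv(z)$, with $u(0)=v(0)=1$. Then

$$\mathcal A=F_k\,[u(N)+v(B)-1]\,(N^k+\lambda B^l),$$

and the square bracket is invertible. Conversely, the equation in (3.1) implies $N^{k+1}f=B^{l+1}f=0$. This gives item 4.

If $G\equiv0$, then $\mathcal A=F(M)$ and we decompose with respect to $M$ alone. The components with $s\ne\mu$ are as before. By (2.4), the Weyl modes lie in the component $s=\mu$ and correspond to $\operatorname{im}P$. ∎

### 3.2 The resonant component

Let $C_*$, $T_*$ and $\Phi_*$ consist of the elements of $C$, the TT tensors and the scalars, respectively, that are annihilated by some power of $\zeta$. Then $\mathcal R\subset C_*$. Solving $L\phi=\operatorname{tr}f$ shows that $C_*=P\Phi_*+T_*$.

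The main step is to express $N$ and $B$ separately through the group generators.

**Lemma 2.**

*(a) In the types $[0]$ and $[1]$ we have $C_*=P\Phi_*$, and hence $N=0$.*

*(b) The map $N:C_*[2]\to T_*[2]$ is onto, with kernel $P\Phi_*[2]$.*

*(c) On $C_*[2]$,*

$$N=\tfrac32\,a_{[2,1]},\qquad B=\tfrac{D+2}{2}\,a_{[1]}. \tag{3.2}$$

*Proof.* (a) By Lemma 1(b), $C\cap\ker\zeta^n$ has multiplicity at most $2n$ in these types. It contains $P\{\phi:L^n\phi\in V\}$, whose multiplicity is $(2n+1)-1=2n$. The two spaces therefore coincide.

(b) The operator $N$ annihilates $P\Phi_*$. On $T_*[2]$ it equals $\zeta$, which is onto and has a two-dimensional kernel. This kernel contains the two-dimensional space $(P\ker L)[2]$, so it equals that space.

(c) Put $e=\frac{D+2}2a_{[1]}-B$. The operator $a_{[1]}$ factors through the type $[1]$, so (a) gives $Ne=0$.

Scalars have no type $[2,1]$, so on them (2.8) reads $\frac{D+2}2a_{[1]}=L$. Therefore $Be=PL\operatorname{tr}-B^2=0$.

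It follows that $e\zeta=\zeta e=0$. Since $\zeta$ maps $C_*[2]$ onto itself, $e=0$. The formula for $N$ now follows from (2.5) and (2.8). ∎

**Theorem 3.** *For all $k,l\ge1$ and $\lambda\ne0$, the module $\mathcal R$ has the following properties.*

*(i) Its composition factors are $\Pi_1$, $\Pi_0$ and $V$, with multiplicities $2k$, $2(k+l)$ and $2l$.*

*(ii) $\Pi_1$ is neither a submodule nor a quotient of $\mathcal R$. For $D=4$ this holds for each helicity.*

*(iii) The even and odd parts of $\mathcal R$ under the antipodal map each have exactly one irreducible submodule, which is $\Pi_0$. Both parts are therefore indecomposable.*

*(iv) The least $n$ with $\zeta^n\mathcal R=0$ is $\max(k,l)+1$, except when $k=l$ and $\lambda=1$, where it is $k$.*

*Proof.* (i) Filter $\mathcal R$ by the kernels of the powers of $N$. Each successive quotient embeds in $\mathcal R\cap\ker N$. The latter contains

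$$\mathcal R\cap\operatorname{im}P=P\{\phi:L^l\phi\in V\},$$

which is a subquotient of $\ker L^{l+1}$. The remaining quotient embeds in $\ker N/\operatorname{im}P$. By (R1) and (R3), the only possible factors are $\Pi_1$, $\Pi_0$ and $V$. Their multiplicities are those of the types $[2,1]$, $[2]$ and $[0]$.

In the type $[2,1]$ the equation is $\zeta^kf=0$, which has multiplicity $2k$. In the type $[0]$, Lemma 2(a) gives the space displayed above, which has multiplicity $2l$.

In the type $[2]$, the trace of the equation is $L^l\operatorname{tr}f=0$. Every solution of this scalar equation occurs as a trace. Indeed, we may take

$$f=P\psi+f_1,\qquad L^{l+1}\psi=0,\qquad \zeta^kf_1=-\lambda PL^l\psi, \tag{3.3}$$

with $f_1$ TT. The last equation is solvable by Lemma 1(a), because its right side is TT. The traceless solutions have multiplicity $2k$, so the total is $2k+2l$. For suitable $\psi$ we have $B^lf=PL^l\psi\ne0$. Thus

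$$N^k=-\lambda B^l\ne0\qquad\text{on }\mathcal R[2]. \tag{3.4}$$

(ii) By the Wigner–Eckart theorem, the boosts define maps

$$p_+:C_*[2]\to C_*[2,1],\qquad p_-:C_*[2,1]\to C_*[2].$$

By (3.2), $p_-p_+$ is a nonzero multiple of $N$. For $D=4$ this holds for each sign of $[2,1]$, because a spatial reflection exchanges the signs and acts trivially on the multiplicity space $C_*[2]$.

Scalars have no type $[2,1]$, so $p_+P=0$. By Lemma 2(b), $p_+$ induces an injection

$$T_*[2]\cong C_*[2]/P\Phi_*[2]\longrightarrow C_*[2,1]$$

that commutes with $\zeta$. On both sides $\ker\zeta^n$ has dimension $2n$. Hence $p_+$ is onto and $p_-$ is injective.

A submodule isomorphic to $\Pi_1$ would contain the type $[2,1]$ but not the type $[2]$. This contradicts the injectivity of $p_-$.

Next take $f'\in\mathcal R[2,1]$ and write $f'=p_+f$. Then $(N^k+\lambda B^l)f$ lies in $\ker p_+$, so it equals $P\phi$ for some $\phi\in\Phi_*$. Choose $\psi$ with $\lambda L^l\psi=\phi$. The tensor $f-P\psi$ lies in $\mathcal R$ and is mapped to $f'$. Thus $p_+\mathcal R[2]=\mathcal R[2,1]$. A module map from $\mathcal R$ to $\Pi_1$ annihilates the type $[2]$, hence also the type $[2,1]$, and so it vanishes.

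(iii) We first exclude $V$ as a submodule. By transitivity, a copy of $V$ among tensor fields is determined by evaluation at one point. This evaluation is a Lorentz-equivariant map from $V$, a vector plus a scalar, to symmetric tensors. Such a map is unique up to a factor. The only copy is therefore $\{\phi g:\phi\in V\}$, which does not lie in $C$.

By (i) and (ii), every irreducible submodule $U$ is then isomorphic to $\Pi_0$. It has no types $[1]$ and $[2,1]$, so (3.2) gives $N=B=0$ on $U[2]$. Lemma 2(b) then gives $U[2]\subset(P\ker L)[2]$, and hence $U\subset P\ker L$.

In the type $[2]$, the equation $L\phi=0$ has one solution even in $t$ and one odd. Thus $\Pi_0$ occurs once in each antipodal part of $P\ker L$, and each part of $\mathcal R$ has at most one irreducible submodule. It has at least one, since it is nonzero and of finite length.

(iv) For $n\ge1$ we have $\zeta^n=N^n+B^n$, and $N^{k+1}=B^{l+1}=0$ on $\mathcal R$. By (3.4), $\zeta^{\max(k,l)}$ is nonzero if $k\ne l$, and equals $(1-\lambda)B^k$ if $k=l$. Finally, $\zeta^{k-1}\ne0$ in the type $[2,2]$. ∎

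In the Weyl-invariant case, subtracting $P\phi$ with $L\phi=\operatorname{tr}f$ identifies component 5 of Theorem 2 with the TT solutions of $\zeta^kf=0$ modulo $P\ker L$. The same filtration and Lemma 1 give $\Pi_1$ with multiplicity $2k$, $\Pi_0$ with multiplicity $2k-2$, and no $V$. By (R3), $\Pi_1$ is now a submodule. Therefore **$\Pi_1$ is a submodule of $\mathcal S$ if and only if the linear theory is Weyl invariant.**

### 3.3 Unitarity and reconstruction of the equation

Two types detect the polynomials $F$ and $G$.

Tensors of type $[2,2]$ are TT and include no gauge modes. By (2.7) and Lemma 1(a), the minimal polynomial of $\Delta$ on $\mathcal S[2,2]$ is $F$, up to a factor.

In the type $[0]$, a TT tensor has $M=\mu$ by Lemma 1(c). Hence component 2 has no type $[0]$. In component 1 the tensor $Mh$ is TT by (2.5), so it vanishes in this type, and $h$ is pure gauge by (R3). If $G\not\equiv0$, components 3 and 4 then show that the minimal polynomial of $\zeta$ on $\mathcal S[0]$ is $G$, up to a factor. If $G\equiv0$, then $\mathcal S[0]=0$.

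**Theorem 4.** *The module $\mathcal S$ is unitary if and only if both of the following hold:*

*(U1) all roots of $F$ are simple and lie in $\{0\}\cup[D-2,\infty)$;*

*(U2) either $G\equiv0$, or all roots of $G$ are simple and lie in $(D,\infty)$.*

*In that case $\mathcal S$ is a finite direct sum of UIRs. Since $F(D-2)=G(0)$, the root $D-2$ is allowed only when $G\equiv0$.*

*Proof.* Sufficiency follows from Theorem 2 and (R1)–(R3).

Suppose that $\mathcal S$ is unitary. Then $\Delta$ is Hermitian on the finite-dimensional spaces $\mathcal S[2,2]$ and $\mathcal S[0]$. Hence $F$ has simple real roots, and so does $G$ if it is nonzero.

Let $s\ne0,\mu$ be a root of $F$. In the type $[1]$, the tensors $P\phi$ with $L\phi=(s-\mu)\phi$ exhaust the multiplicity in Lemma 1(b), and none of them is traceless unless it is zero. The component at $s$ therefore has no type $[1]$, while it does contain the type $[2]$. Equation (2.8) gives $s-\mu=\frac32a_{[2,1]}\ge0$, which is Higuchi's bound [13].

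Let $G\not\equiv0$ and let $y$ be a root of $G$. On the corresponding eigenvectors of type $[0]$,

$$y-D=Q=-\sum X_i^2\ge0 .$$

If $y=D$, every $SO(D)$-invariant solution of $\Box\phi=0$ would be annihilated by the boosts, and so would be constant. But these solutions form a two-dimensional space. Hence $y>D$. ∎

**Theorem 5.** *Two theories have isomorphic modules $\mathcal S$ if and only if their operators $\mathcal E$ are proportional.*

*Proof.* Proportional operators have the same solutions. Conversely, the type $[2,2]$ determines $F$ up to a factor, which we fix.

If $F(\mu)\ne0$, then $G$ is determined by the type $[0]$ together with $G(0)=F(\mu)$.

If $F(\mu)=0$, then $G\equiv0$ exactly when $\mathcal S[0]=0$. Otherwise the type $[0]$ determines $G$ up to a factor, and only $\lambda$ remains to be found. The module $\mathcal R$ is the generalized kernel of $\zeta$ in $\mathcal S$. By (3.2), the operators $N$ and $B$ on $\mathcal R[2]$ are determined by the group action. Equation (3.4) then fixes $\lambda$. ∎

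In particular, $\mathcal S$ consists of two copies of $\Pi_2\oplus\Pi_1$ only if $\mathcal A$ is proportional to $M(M-\mu)$. This is the linearized Weyl-squared theory [6, 7].

### 3.4 Quadratic gravity

For the Lagrangian (1.1), the linearized operator on TT tensors [1] and the trace of the linearized equation are

$$\mathcal Eh=-\tfrac12(\Box-2)(b\Box+a_0+24a+4b)h,\qquad \operatorname{tr}\mathcal Eh=[(6a+2b)\Box-a_0]\,\delta R .$$

Comparison with (2.7) and (A.3) gives

$$F(s)=s\,(bs+a_0+24a+6b),\qquad G(y)=2(a_0+24a+8b)-4(3a+b)y. \tag{3.5}$$

With $H$ restored, the roots give the known masses

$$m_2^2=-\frac{a_0+24aH^2+6bH^2}{b},\qquad m_0^2=\frac{a_0}{6a+2b}.$$

For $b\ne0$, Theorem 4 shows that $\mathcal S$ is unitary in exactly two cases:

- $m_2^2>2H^2$, and either $3a+b=0$ or $m_0^2>0$;
- $a_0=3a+b=0$, which is conformal gravity.

Condition (1.2) is the resonance condition $F(2)=0$. If $a_0=0$ it gives conformal gravity. If $a_0\ne0$ it gives

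$$k=l=1,\qquad \lambda=\frac{a_0}{4bH^2}.$$

Besides the graviton, $\mathcal S$ then contains two indecomposable modules. Together they have the factors $\Pi^\pm_{2,1}$ twice each, $\Pi_{2,0}$ four times, and the non-unitary five-dimensional representation twice. By Theorem 5, different values of $\lambda$ give inequivalent representations.

The conclusion of [1] thus holds only for $a_0=0$. The TT solutions include the tensors $P\phi$ with $(\Box+4H^2)\phi=0$, which must be divided out to obtain $\Pi^\pm_{2,1}$. They are diffeomorphic to $\phi g$, so they are gauge modes only in the presence of Weyl invariance.

The model $a=-b/2$, $a_0=4bH^2$ has $\lambda=1$. By Theorem 3(iv), its entire module $\mathcal S$ satisfies $(Q+6)(Q+4)=0$, as that of conformal gravity does. It is nevertheless not unitary. The Casimir equation therefore cannot decide unitarity, even when it is checked on all solutions.

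## 4 The two-point function

Normalize the quadratic action as $\frac12\int h^{ab}(\tau\mathcal Ah)_{ab}$. A *source* is a compactly supported $J\in C$, which is also required to be traceless if $G\equiv0$. The smeared field $\langle J,h\rangle=\int(\tau J)^{ab}h_{ab}$ is gauge invariant.

A nonzero polynomial in $\zeta$ is a constant times a product of wave operators. It has unique retarded and advanced inverses, denoted by the subscripts $\pm$. They commute with $M$ and $B$ and preserve $C$.

For $G\not\equiv0$, put

$$\mathcal A'=F(\mu+B)+G(N)-G(0),\qquad \chi(z)=F(\mu+z)\,G(z).$$

Restricting to the lines $N=0$ and $B=0$ shows that $\mathcal A\mathcal A'=\chi(\zeta)$ on $C$. Green operators for $\mathcal A$ are therefore

$$\mathcal A^{-1}_\pm=\mathcal A'\,\chi(\zeta)_\pm^{-1}. \tag{4.1}$$

This formula also holds in the resonant case. For $G\equiv0$ the sources are TT, and we take $\mathcal A^{-1}_\pm=F(\Delta)_\pm^{-1}$. With $\mathcal D=\mathcal A_+^{-1}-\mathcal A_-^{-1}$, the commutator of two smeared fields is $i\langle J,\mathcal DJ'\rangle$.

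**Lemma 3.** *The operator $\mathcal D$ maps the sources onto $\mathcal S$. A solution that pairs to zero with every source is pure gauge.*

*Proof.* First let $h$ be a solution that vanishes in the far past, and put $f=Mh$. If $G\not\equiv0$, then $\chi(\zeta)f=0$. If $G\equiv0$, a retarded Weyl transformation makes $f$ traceless, and then $F(\Delta)f=0$. In both cases $f=0$, so $h$ solves the linearized Einstein equation. A retarded transformation to de Donder gauge then makes $h$ vanish. The same argument applies to solutions that vanish in the far future.

Now let $h$ be any solution, and let $\eta(t)$ be a smooth function equal to 0 in the far past and 1 in the far future. Then $J=\mathcal A(\eta h)$ is a source. By the preceding paragraph, $\mathcal A_+^{-1}J=\eta h$ and $\mathcal A_-^{-1}J=(\eta-1)h$ up to gauge. Hence $\mathcal DJ=h$ in $\mathcal S$.

For the second statement, consider the linearization of $R_{abcd}-g_{ac}g_{bd}+g_{ad}g_{bc}$, or of the Weyl tensor if $G\equiv0$. It is gauge invariant, so its adjoint applied to a test tensor has the form $\tau J$ with $J$ a source. A solution that pairs to zero with all sources therefore has vanishing linearized curvature. On a simply connected space of constant curvature, such a perturbation is a diffeomorphism mode, plus a Weyl mode in the second case [17]. ∎

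By a *positive invariant two-point function* we mean an $so(1,D)$-invariant bilinear form $W(J,J')$ that depends only on the classes of $\mathcal DJ$ and $\mathcal DJ'$ in $\mathcal S$ and satisfies

$$W(\bar J,J)\ge0,\qquad W(J,J')-W(J',J)=i\langle J,\mathcal DJ'\rangle. \tag{4.2}$$

**Theorem 6.** *A positive invariant two-point function exists if and only if (U1) and (U2) hold.*

*Proof.* Suppose that $W$ exists. By Lemma 3, $W(\bar J,J')+W(J',\bar J)$ defines a nonnegative invariant Hermitian form on $\mathcal S$. If $\mathcal DJ$ is null for this form, the Cauchy–Schwarz inequality and (4.2) give $\langle J',\mathcal DJ\rangle=0$ for all $J'$. Then $\mathcal DJ=0$ in $\mathcal S$ by Lemma 3. Thus $\mathcal S$ is unitary, and Theorem 4 applies.

Conversely, assume (U1) and (U2). Let $s_i$ and $y_r$ be the roots of $F$ and $G$. Then

$$\mathcal A^{-1}_\pm=\sum_i\frac{(M-s_i)_\pm^{-1}}{F'(s_i)}+\sum_r\frac{P\,(L-y_r)_\pm^{-1}\operatorname{tr}}{y_r\,G'(y_r)}, \tag{4.3}$$

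where the second sum is absent if $G$ is constant or zero. For $G\equiv0$ this is the partial fraction expansion of $1/F$. For $G\not\equiv0$ it follows by expanding the identity

$$\frac1{\mathcal A}=\frac1{F(M)}+\frac1{G(B)}-\frac1{G(0)},$$

which holds on each of the two lines. Every denominator has retarded and advanced inverses on $C$, by the construction used in (4.1).

Let $W^{(2)}_s$ and $W^{(0)}_{m^2}$ be the Bunch–Davies two-point functions of the free fields in (R1)–(R3). Since $\langle J,P\phi\rangle=-(D-1)\int\phi\operatorname{tr}J$, the invariant form

$$W(J,J')=\sum_i\frac{W^{(2)}_{s_i}(J,J')}{F'(s_i)}-(D-1)\sum_r\frac{W^{(0)}_{y_r-D}(\operatorname{tr}J,\operatorname{tr}J')}{y_r\,G'(y_r)} \tag{4.4}$$

has the required commutator. In each term with a negative coefficient, reverse the sign and exchange $J$ with $J'$. The commutator is unchanged and every term becomes nonnegative. ∎

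In particular, the models (1.2) with $a_0\ne0$ have no positive invariant two-point function.

The exchange at the end of the proof quantizes a ghost with negative frequencies. We can also determine when it is unnecessary. By Lemma 3 the components of $\mathcal S$ can be excited independently, so (4.4) itself is positive exactly when all its coefficients are positive. The derivative of a polynomial alternates in sign at consecutive simple real roots, as in the familiar ghost argument [6]. Positivity therefore requires $F(s)=cs$ with $c>0$, and $\deg G\le1$. These conditions also suffice, because a linear $G$ has $-y_1G'(y_1)=G(0)=c\mu>0$.

Thus (4.4) is positive exactly for the linearizations of Einstein gravity and of $f(R)$ gravity with positive scalar squared mass, in both cases with positive effective Newton constant.

## 5 Conclusion

The linearized equation of a local metric theory on dS space is described by two polynomials, linked by $F(D-2)=G(0)$. Its solutions form a sum of UIRs exactly under (U1) and (U2). The same conditions are equivalent to the existence of a positive invariant two-point function. Whether or not it is unitary, the representation determines the linearized equation up to normalization.

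Because of the link between the polynomials, a PM mass always comes with either Weyl invariance or a scalar of squared mass $-DH^2$. In the second case the PM representation is only a subquotient of an indecomposable module, and no choice of further higher-derivative terms makes it a submodule or a quotient while $G\not\equiv0$.

These results concern the linear theory on global dS space, with $D\ge4$, finitely many derivatives and $F\not\equiv0$. Interactions and nonlocal form factors have not been considered.

## A Some useful identities

Linearizing the Ricci tensor and using $\nabla^c\nabla_ah_{cb}=\nabla_a\nabla^ch_{cb}+Dh_{ab}-g_{ab}\operatorname{tr}h$ gives

$$(Mh)_{ab}=(\Delta h)_{ab}-2\nabla_{(a}\nabla^ch_{b)c}+\nabla_a\nabla_b\operatorname{tr}h+\frac{g_{ab}\,\delta R}{D-1}, \tag{A.1}$$

$$\delta R=\nabla^a\nabla^bh_{ab}-(\Box+D-1)\operatorname{tr}h,\qquad \operatorname{tr}Mh=-\frac{\mu\,\delta R}{D-1}. \tag{A.2}$$

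For $h=\phi g$ we have $\delta R=-(D-1)L\phi$, and (A.1) gives $M(\phi g)=\mu P\phi$. In particular $P\phi\in C$. Since $P\phi-\phi g$ is a diffeomorphism mode, $MP=\mu P$.

For $f\in C$ we have $\delta R=-(D-1)\operatorname{tr}f$. Hence $Mf=\Delta f-P\operatorname{tr}f$ and $\operatorname{tr}Mf=\mu\operatorname{tr}f$. These relations give (2.4) and (2.5).

They also give $\operatorname{tr}\mathcal Ah=\mu^{-1}G(L)\operatorname{tr}Mh$, and therefore

$$\operatorname{tr}\mathcal Eh=-\tfrac12G(L)\,\delta R. \tag{A.3}$$

## B Derivation of Eq. (2.6)

We use induction on the order $m$ of $\mathcal E$. Its principal symbol $\sigma(\xi)$, obtained by replacing $\nabla$ with $\xi$, is polynomial and Lorentz covariant. It annihilates the tensors $\xi_{(a}v_{b)}$, and its image is transverse to $\xi$.

For timelike $\xi$, the symbol is thus an $SO(D-1)$-equivariant map on symmetric tensors over $\xi^\perp$. For $D\ge4$ the traceless part of this space is irreducible over $\mathbb C$. Schur's lemma gives

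$$\sigma=\alpha\,\Theta_2+\beta\,\Theta_0,$$

where $\Theta_2$ and $\Theta_0$ project on the traceless and trace parts. The coefficients are invariant rational functions, homogeneous of degree $m$. Hence $m=2n$ is even, and $\alpha$ and $\beta$ are constant multiples of $(\xi^2)^n$. No assumption about parity is needed.

By Appendix A, the following operators have the stated principal symbols:

| Operator | Symbol |
|---|---|
| $\tau M$ | $\xi^2(\Theta_2-\mu\Theta_0)$ |
| $\tau M^n$, $n\ge2$ | $(\xi^2)^n\,\Theta_2$ |
| $\tau B^{n-1}=\mu^{-1}\tau PL^{n-2}\operatorname{tr}M$, $n\ge2$ | $-(\xi^2)^n\,\Theta_0$ |

All of them have the three properties assumed for $\mathcal E$.

For $n\ge2$, subtracting a combination of the last two lowers the order of $\mathcal E$. For $n=1$, the symbol must be a multiple of the first, because $\xi^2\Theta_0$ is not polynomial. For $n=0$, the symbol is constant and annihilates all $\xi_{(a}v_{b)}$, so it vanishes.

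Thus $\tau^{-1}\mathcal E$ is a combination of positive powers of $M$ and of $B$. Choosing the constant term of $G$ to be $F(\mu)$ gives (2.6).

## C Derivation of Eq. (2.8)

The argument is of the spectrum-generating kind used in [18]. Let $J_{ij}$ be the rotation generators, so that

$$[X_i,X_j]=J_{ij},\qquad [J_{ij},X_k]=\delta_{jk}X_i-\delta_{ik}X_j,\qquad \Omega=-\tfrac12\sum J_{ij}^2 .$$

Then $[\Omega,X_k]=-2\sum_iX_iJ_{ik}+(D-1)X_k$, and hence

$$-\sum_kX_k[\Omega,X_k]=2\Omega-(D-1)\sum_kX_k^2. \tag{C.1}$$

On the types $[2]$, $[1]$, $[3]$ and $[2,1]$, the operator $\Omega$ equals $2D$, $D-1$, $3D+3$ and $3D-3$ respectively. On $U[2]$, the definition of $Q$ and Eq. (C.1) therefore give

$$a_{[1]}+a_{[3]}+a_{[2,1]}=\Delta+2,\qquad -2D\,a_{[1]}+4a_{[3]}-2a_{[2,1]}=4D .$$

Eliminating $a_{[3]}$ yields (2.8).

## D Proof of Lemma 1

The statement about scalars follows from the form of $\Box$ in global coordinates. For tensors we use the standard mode construction [13].

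Put $d=D-1$ and $r=\cosh t$. Let $\gamma$ and $\hat\nabla$ be the metric and connection of the unit sphere. Let $Y$ be a scalar harmonic with $-\hat\nabla^2Y=\nu Y$, where $\nu=j(j+D-2)$. A tensor of type $[j]$ has the form

$$f_{tt}=u_1Y,\qquad f_{ti}=u_2\hat\nabla_iY,\qquad f_{ik}=r^2\Big[u_3\gamma_{ik}+u_4\Big(\hat\nabla_i\hat\nabla_k+\frac\nu d\gamma_{ik}\Big)\Big]Y .$$

The function $u_4$ is absent for $j\le1$, and $u_2$ is absent for $j=0$. The TT conditions are

$$d\,u_3=u_1,\qquad \frac{\nu u_2}{r^2}=-\dot u_1-D\frac{\dot r}{r}u_1,\qquad \frac{(d-1)(\nu-d)}{d}u_4=u_3-\dot u_2-d\frac{\dot r}{r}u_2, \tag{D.1}$$

where the last equation is absent for $j=0$.

(a) For $j\ge2$, Eqs. (D.1) determine $u_2$, $u_3$ and $u_4$ from an arbitrary $u_1$. The component $(\Delta f)_{tt}$ is $-\ddot u_1Y$ plus terms in $\dot u_1,u_1,u_2,u_3$ with smooth coefficients. By (D.1), this is a regular second-order operator on $u_1$.

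In the type $[j,1]$ with $j\ge2$, transversality likewise determines $f_{ik}$ from $f_{ti}$ and its first time derivative. In the type $[j,2]$ there is one function and no constraint.

(b) For a vector field $w$, put

$$(\rho w)_{ab}=2\nabla_{(a}w_{b)}-\frac{g_{ab}\,\nabla\cdot w}{D-1}.$$

A direct calculation gives $\nabla^a(\tau\rho w)_{ab}=(\Box+D-1)w_b=\Delta w_b$. For $z\ne0$, the map $f\mapsto\nabla\cdot\tau f$ therefore sends $\ker(\Delta-z)$ on tensors onto $\ker(\Delta-z)$ on vectors.

Each component function carries two Cauchy data. In the type $[0]$, tensors have two such functions and vectors have one. In the type $[1]$, the numbers are three and two. The kernel of the map has multiplicity two in both cases.

(c) For $j=0$, Eqs. (D.1) give $u_1\propto r^{-D}$, so the multiplicity is one. If $\phi\in\ker L$ has type $[0]$ and does not lie in $V$, then $P\phi$ is a nonzero TT tensor. It therefore spans this space.
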